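\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Critical Temperature of Ising Models with a Single Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical temperature of planar Ising ferromagnets that are periodic in one direction and, subject to uniform bounds, arbitrary in the other. It is an explicit limit of roots of algebraic equations attached to the quotient cylinder. We also give a necessary and sufficient condition for positive spontaneous magnetization, valid at every temperature including the critical one. For a stationary ergodic sequence of rows, the critical temperature is the unique zero of a Lyapunov exponent. This removes one of the two periods assumed by Li and by Cimasoni and Duminil-Copin.
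\end{abstract}

\section{Introduction}

A ferromagnet loses its spontaneous magnetization at a \textbf{critical temperature}, and planar Ising models are among the few systems where this temperature can be found exactly. Let $m=\av{\sigma_x}^+_\beta$ be the magnetization in the plus state. On a connected graph its positivity does not depend on $x$, and we put $\beta_c=1/T_c=\inf\{\beta:m>0\}$.

Li \cite{li} proved that, for couplings on $\Z^2$ with two independent periods, $T_c$ is the temperature at which the spectral curve of the associated dimer model has a real zero on the unit torus. Cimasoni and Duminil-Copin \cite{cd} obtained the corresponding algebraic equation for all doubly periodic planar graphs.

Without two periods there is no spectral curve, and the known results concern special families. These include circle patterns \cite{lis2}, weak quasi-periodic modulations \cite{gm}, weak self-dual disorder \cite{oa}, and layered models, whose couplings are constant along each row. Layered models are the closest to our subject. Their free energy was studied for independent rows by McCoy and Wu \cite{mw} and for periodic rows by Au-Yang and McCoy \cite{am}. Peschel \cite{pe} computed the boundary magnetization of a layered half-plane. Chelkak, Hongler and Mahfouf \cite{chm} expressed the magnetization of the zig-zag layered half-plane by Hankel determinants. Many particular profiles have also been solved; see \cite{ipt}.

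Here we assume one period, of any length, and no structure in the other direction. A \textbf{singly periodic ferromagnet} is a connected, locally finite plane graph $G$ with couplings $J_e$ bounded away from $0$ and $\infty$, both invariant under a horizontal translation $\tau$. We require $G$ to contain disjoint $\tau$-invariant bi-infinite simple paths $\Gamma_k$, $k\in\Z$, called \textbf{rows} and numbered upwards. Every edge must lie on a row or between two consecutive rows, and the number of $\tau$-orbits of edges from $\Gamma_k$ to $\Gamma_{k+1}$, inclusive, must be bounded in $k$. The square lattice with horizontally periodic couplings is an example. So is every doubly periodic plane graph whose faces are discs.

Choose any vertices $x_k\in\Gamma_k$. The part of $G$ from $\Gamma_0$ to $\Gamma_k$, taken modulo $\tau$, is a finite graph on a cylinder. Let $\varepsilon_e=-1$ on the edges crossed by a dual path joining the two ends of the cylinder, and $\varepsilon_e=1$ elsewhere. The \textbf{cylinder ratio} is
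\begin{equation}\label{t}
t_k=\frac{\sum_\sigma\sigma_{x_0}\sigma_{x_k}\exp\big(\beta\sum_{e=xx'}J_e\sigma_x\sigma_{x'}\big)}
{\sum_\sigma\exp\big(\beta\sum_{e=xx'}\varepsilon_eJ_e\sigma_x\sigma_{x'}\big)},\qquad k\in\Z .
\end{equation}
It is a rational function of the variables $\tanh\beta J_e$. For $j,k\ge0$, not both zero, the equation
\[
t_{-j}\,t_k=1
\]
has a unique positive root $\beta_{j,k}$ (Lemma \ref{mono}). We also set
\[
u_k^\pm=\sum_{i=0}^k t_{\pm i}^{2},\qquad v_k^\pm=\sum_{i=0}^k t_{\pm i}^{-2},\qquad
\Phi_\pm(s)=\inf_{k\ge0}\Big(v_k^\pm+\frac{s}{u_k^\pm}\Big).
\]
The functions $\Phi_\pm$ are concave and nondecreasing.

\begin{theorem}\label{main}
For every singly periodic ferromagnet the following hold.
\begin{enumerate}
\item[(i)] We have $0<\beta_c<\infty$ and
\[
\beta_c=\lim_{n\to\infty}\ \sup_{j,k\ge n}\ \min\{\beta_{j,0},\beta_{j,1},\dots,\beta_{j,k},\ \beta_{0,k},\beta_{1,k},\dots,\beta_{j,k}\}.
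\]
\item[(ii)] At every $\beta>0$, including $\beta_c$,
\[
m>0\quad\Longleftrightarrow\quad\int_1^\infty\Phi_+'(s)\,\Phi_-'(s)\,ds<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If the limits $\gamma_\pm(\beta)=\lim_{k\to\infty}k^{-1}\log t_{\pm k}$ exist for all $\beta$, then $\beta_c$ is the unique zero of $\max(\gamma_+,\gamma_-)$.

In particular, let $G$ have a second translation, taking each $\Gamma_k$ to $\Gamma_{k+1}$. Let the couplings be random, $\tau$-periodic and uniformly bounded away from $0$ and $\infty$, with a law that is stationary and ergodic under the second translation. Then almost surely $\gamma_+=\gamma_-$ is a deterministic function, and $\beta_c$ is its unique zero.
\end{corollary}

On $\Z^2$ with period one, the equation of the corollary is that of McCoy and Wu: $\mathbb E[2\beta J^{\rm hor}+\log\tanh\beta J^{\rm ver}]=0$. For doubly periodic couplings it equates the leading eigenvalues of two finite transfer matrices, as in Jacobsen's method \cite{ja}, and it determines the same temperature as \cite{li,cd}. To our knowledge Theorem \ref{main} is new even for layered models. In general the plane can order at a strictly higher temperature than both of its halves (Example \ref{lac}). We do not treat models with no period at all, and Example \ref{none} shows that the direct extension of the theorem to them is false.

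The proof has three steps.

\textbf{Step 1}: We show that the cylinder ratio equals the susceptibility between the two sides of the infinite strip covering the cylinder. We also compute how duality acts on the correlations along one side.

\textbf{Step 2}: We deduce that $\Phi_\pm$ describe, up to constant factors, the partial first moments of the boundary correlations $Q_\pm$ of the two dual half-planes.

\textbf{Step 3}: We write the magnetization on the common boundary of two strips as a finite determinant $\det(I-L)$, with $L$ substochastic. This shows that $m>0$ exactly when $\sum_n nQ_+(n)Q_-(n)<\infty$.

Sections 2, 3 and 4 carry out these steps. Section 5 completes the proof and gives examples. Throughout, $c$ and $C$ are positive constants that may depend on the model and on $\beta$, and $\asymp$ means equality up to such factors.

\section{Boundary Correlations of Periodic Strips}

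\subsection{Correlation Inequalities}

We use four facts about finite ferromagnets.
\begin{itemize}
\item \emph{Griffiths' inequalities} \cite{ks}. We have $\av{\sigma_W}\ge0$ and $\av{\sigma_W\sigma_{W'}}\ge\av{\sigma_W}\av{\sigma_{W'}}$. Hence correlations increase when couplings are increased, vertices are identified, or spins are fixed to $+1$.
\item \emph{The GHS inequality} \cite{ghs}. The covariance of two spins is a nonincreasing function of nonnegative external fields.
\item \emph{The Pfaffian formula} \cite{gbk}. If $a_1,\dots,a_{2l}$ lie in cyclic order on a face of a plane graph, then $\av{\sigma_{a_1}\cdots\sigma_{a_{2l}}}=\Pf\big(\sgn(j-i)\av{\sigma_{a_i}\sigma_{a_j}}\big)$.
\item \emph{Total positivity} \cite{lis1}. If $a_l,\dots,a_1,b_1,\dots,b_l$ lie in cyclic order on a face, then $\det\big(\av{\sigma_{a_i}\sigma_{b_j}}\big)\ge0$.
\end{itemize}
The last two allow coincident vertices, by attaching pendant edges whose couplings tend to infinity. For the random-cluster representation, its FKG inequality and its planar duality, see \cite{gr}.

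A \textbf{strip} $S$ is a connected $\tau$-invariant plane graph with finitely many orbits of edges and with $\tau$-invariant couplings in $(0,\infty)$. It comes with an orbit of vertices $o_n=\tau^no_0$ on its lower unbounded face, called \textbf{marks}. A strip has a finite transfer matrix, a unique Gibbs state and exponentially decaying correlations. The facts above pass to it by taking limits, its two unbounded faces counting as one. Put
\[
R(n)=\av{\sigma_{o_0}\sigma_{o_n}}_S,\qquad A(S)=\sum_{n\ge1}nR(n).
\]

To define the dual $S^*$, cut the lower face along curves going down from the marks. The piece between $o_{n-1/2}$ and $o_{n+1/2}$ is the dual mark $o_n^*$, for $n\in\Z+\frac12$. The other dual vertices are the bounded faces and the upper face, whose spin is fixed to $+1$. The dual couplings satisfy $\tanh\beta J_e^*=e^{-2\beta J_e}$.

Give the marks of $S$ values $\eta$, finitely many of them negative, and let $W\subset\Z+\frac12$ be the set of places where $\eta$ changes sign. Comparing the low- and high-temperature expansions gives the Kramers--Wannier relation
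\begin{equation}\label{kw}
\frac{Z_S(\eta)}{Z_S(+)}=\Big\langle\prod_{n\in W}\sigma_{o_n^*}\Big\rangle_{S^*},
\end{equation}
where the ratio of partition functions is a limit over finite pieces of $S$. Let $R^*(n)$ be the correlation of two dual marks at distance $|n|$.

\begin{lemma}\label{mom}
There are probability measures $\mu,\mu^*$ on $[0,1]$ such that $R(n)=\int\lambda^n\,d\mu$ and $R^*(n)=\int\lambda^n\,d\mu^*$ for $n\ge0$. The support of $\mu$ is a finite subset of $[0,1)$.
\end{lemma}

\begin{proof}
Apply total positivity with $a_i=o_{-i}$, and with $b_i=o_i$ or $b_i=o_{i+1}$. All principal minors of $(R(i+j))_{i,j\ge0}$ and $(R(i+j+1))_{i,j\ge0}$ are then nonnegative. So $R$ is a Stieltjes moment sequence. It is bounded, so its measure lives on $[0,1]$. The same argument applies to $R^*$. The transfer matrix shows that the Hankel matrix of $R$ has finite rank and that $R(n)\to0$.
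\end{proof}

In particular $R$ and $R^*$ are nonincreasing for $n\ge0$. With $y=\tan(\omega/2)$ and $0<\omega<\pi$, the \textbf{symbol} of $R$ is
\begin{equation}\label{sym}
r(y)=2\sum_{n\ge1}R(n)\sin n\omega=\int\frac{4\lambda y}{(1-\lambda)^2+(1+\lambda)^2y^2}\,d\mu(\lambda).
\end{equation}
Define $r^*$ in the same way, using Abel summation. Write $\Sigma_R(N)=\sum_{n=1}^NnR(n)$. Since $\sum_{n\le N}n\lambda^n\asymp\lambda\min(N^2,(1-\lambda)^{-2})$, we have, with absolute constants,
\begin{equation}\label{tau}
N\,r(1/N)\asymp\Sigma_R(N),\qquad N\,r^*(1/N)\asymp\Sigma_{R^*}(N).
\end{equation}

\subsection{Duality Transformation}

The next lemma is a periodic form of the known action of duality on boundary correlation matrices; compare \cite{gp}.

\begin{lemma}\label{dual}
We have $(r+y)(r^*+y)=1+y^2$. Consequently, with absolute constants,
\[
\big(1+\Sigma_R(N)\big)\big(1+\Sigma_{R^*}(N)\big)\asymp N^2,\qquad\text{and}\qquad
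\lim_{n\to\infty}R^*(n)=\frac1{1+4A(S)} .
\]
\end{lemma}

\begin{proof}
Let $B_{ij}=\sgn(j-i)R(j-i)$. The law of the marks $o_{-N},\dots,o_N$ is proportional to $\psi(\eta)=\sum_W\Pf(B_W)\,\eta_W$. Let $\eta^{(j)}$ be obtained from $\eta$ by reversing all spins of index at most $j$. Then
\[
\eta_i\big[\psi(\eta^{(i-1)})-\psi(\eta^{(i)})\big]=\sum_jB_{ij}\,\eta_j\big[\psi(\eta^{(j-1)})+\psi(\eta^{(j)})\big].
\]
Indeed, the coefficient of $\eta_W$ on the left is twice the Pfaffian of $B$ on the ordered list $(i,W)$. The coefficient on the right is twice the expansion of this Pfaffian along its first row.

Take $\eta_j=\sgn(j-\frac12)$ and divide by $\psi(+)$. The ratio $\psi(\eta^{(j)})/\psi(+)$ lies in $[0,1]$, and by \eqref{kw} it tends to $R^*(j)$ as $N\to\infty$. Hence
\[
\eta_i\,[R^*(i-1)-R^*(i)]=\sum_{j\in\Z}B_{ij}\,\eta_j\,[R^*(j-1)+R^*(j)].
\]
Since $R$ decays exponentially, we may take Fourier transforms as distributions and restrict them to $0<\omega<\pi$. Multiplying by $\frac12\cos((i-\frac12)\omega)$ and summing over $i$ gives
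\[
\cos\tfrac\omega2-r^*\sin\tfrac\omega2=r\,\big(\sin\tfrac\omega2+r^*\cos\tfrac\omega2\big),
\]
which is the stated identity. The first consequence follows from \eqref{tau}. For the second, let $y\to0$: by \eqref{sym}, $r/y\to4A(S)$ and $yr^*\to\mu^*(\{1\})$.
\end{proof}

\subsection{Correspondence between the Strip and the Cylinder}

For a vertex $x$ on the upper face of $S$, put
\[
b_x(n)=\av{\sigma_{o_n}\sigma_x}_S,\qquad t(x)=\sum_{n\in\Z}b_x(n),\qquad \xi(x)=\frac1{t(x)}\sum_{n\in\Z}n\,b_x(n).
\]
Note that $\xi(\tau x)=\xi(x)+1$.

\begin{lemma}\label{cyl}
The sum $t(x)$ equals the ratio \eqref{t} for the cylinder $S/\tau$ and the vertices $o_0,x$.
\end{lemma}

\begin{proof}
First let $S$ be a square-lattice strip of height $h$, with $o_0$ and $x$ at the bottom and top of one column. We use Kaufman's spinors \cite{ka}. On functions of the spins of that column, let $\sigma_i$ act by multiplication, let $X_i$ reverse the $i$th spin, and put $P=X_1\cdots X_h$. The $2h$ operators
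\[
X_1\cdots X_{i-1}\sigma_i,\qquad X_1\cdots X_i\sigma_i\qquad(1\le i\le h)
\]
anticommute and have squares $\pm1$. Their span $\mathcal V$ contains $\sigma_1$. For $g\in\mathcal V$, the commutator $[g,\sigma_h]$ is a multiple of $P$.

Let $T$ be the transfer matrix across one period, normalized to have top eigenvalue $1$. Up to a scalar it is a product of exponentials of multiples of $X_i$ and $\sigma_i\sigma_{i+1}$. These are quadratic in the spinors, so $T^{-1}\mathcal VT=\mathcal V$. The ratio \eqref{t} equals $\tr(T\sigma_1\sigma_h)/\tr(TP)$, and $\tr(TP)>0$.

If $g\in\mathcal V$ commutes with $T$, then it anticommutes with $TP$. So $\tr(TP(gg'+g'g))=0$ for all $g'\in\mathcal V$. The anticommutator is a nondegenerate scalar form on $\mathcal V$, so $g=0$. We can therefore solve $g-T^{-1}gT=\sigma_1$ with $g\in\mathcal V$. Write $[g,\sigma_h]=\alpha P$. Then
\[
\tr(T\sigma_1\sigma_h)=\tr(T[g,\sigma_h])=\alpha\tr(TP).
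\]
Now let $\av{\cdot}$ denote the normalized matrix element between the left and right Perron vectors of $T$, both of which are fixed by $P$. Two telescoping sums give
\[
t(x)=\sum_{n\ge0}\av{\sigma_1T^n\sigma_h}+\sum_{n\ge1}\av{\sigma_hT^n\sigma_1}
=\av{g\sigma_h}-\av{\sigma_hg}=\alpha .
\]

A general strip, together with $o_0$ and $x$, is obtained from a square-lattice strip by periodically deleting and contracting edges. Let the corresponding couplings decrease to $0$ and then increase to $\infty$. The identity survives by dominated and monotone convergence.
\end{proof}

\begin{lemma}\label{der}
Let $e=xx'$ be a step of the boundary walk of the upper face, oriented from left to right. If the couplings on the orbit of $e$ are varied together, then
\[
\frac{\partial A(S)}{\partial(\beta J_e)}=t(x)\,t(x')\,\big(\xi(x')-\xi(x)\big).
\]
The numbers $\xi(x')-\xi(x)$ are nonnegative, and they sum to $1$ over one period of the walk.
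\end{lemma}

\begin{proof}
For $i<j$, the Pfaffian formula shows that the covariance of $\sigma_{o_i}\sigma_{o_j}$ and $\sigma_x\sigma_{x'}$ is $b_x(i)b_{x'}(j)-b_{x'}(i)b_x(j)$. It is nonnegative by Griffiths' inequality. By periodicity, the derivative is the sum over $i<j$ of $j-i$ times this covariance; exponential decay justifies the differentiation. This sum equals $\sum_{i,j\in\Z}(j-i)b_x(i)b_{x'}(j)$, as claimed. The last assertion follows from $\xi(\tau x)=\xi(x)+1$.
\end{proof}

\section{Boundary Correlations of a Half-Plane}

\subsection{Cylinder Ratios}

Let $\phi$ be the random-cluster measure of a finite cylinder, and let $\mathcal N$ be the event that no open cycle winds around it. Equivalently, the two ends are joined in the dual configuration. Expanding the numerator and denominator of \eqref{t} gives
\begin{equation}\label{fk}
t_k=\phi(x_0\leftrightarrow x_k)/\phi(\mathcal N).
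\end{equation}

\begin{lemma}\label{mono}
Locally uniformly in $\beta$, we have $\partial_\beta\log t_k\asymp|k|+1$. The roots $\beta_{j,k}$ exist, are unique, and lie in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $1_e$ indicate that $e$ is open. For any event $\mathcal E$,
\[
\partial_\beta\log\phi(\mathcal E)=\sum_ec_e\big(\phi(1_e\mid\mathcal E)-\phi(1_e)\big),\qquad c_e\asymp1 .
\]
This gives the upper bound. By FKG, every term is nonnegative for $\{x_0\leftrightarrow x_k\}$ and nonpositive for $\mathcal N$.

For the lower bound we use the argument of Grimmett and Piza (see \cite[Section 2.5]{gr}). Let $M$ count the open edges and $M'$ the completely open rows. Then $M-M'$ is increasing, and $M'=0$ on $\mathcal N$. So FKG gives $\phi(M)-\phi(M\mid\mathcal N)\ge\phi(M')\ge c(|k|+1)$.

Finally, \eqref{fk} gives $t_k\le C(C\beta)^{|k|}$ for small $\beta$ and $t_k\ge(ce^{c\beta})^{|k|+1}$ for large $\beta$, with constants independent of $\beta$.
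\end{proof}

Let $H$ be the part of $G$ on and above $\Gamma_0$, with marks $o_n=\tau^nx_0$. We allow the couplings on $\Gamma_0$ to be changed to other positive periodic values. We also allow some, but not all, of its orbits of edges to be contracted.

Define $H^*$ as for strips, with the dual marks and the bounded faces as vertices. For each $k\ge0$ choose a $\tau$-invariant simple dual path $\Gamma_k^*$ separating $\Gamma_k$ from $\Gamma_{k+1}$. Let $H_k$ be the part of $H$ on and below $\Gamma_k$, and let $K_k$ be the part of $H^*$ on and below $\Gamma_k^*$. Both are strips. The dual of $H_k$ is $H^*$ with plus spins above $\Gamma_k$, and the dual of $K_k$ is $H$ with plus spins above $\Gamma_k^*$. In this section $u_k=u_k^+$ and $v_k=v_k^+$.

\begin{lemma}\label{stab}
Let $S$ be a strip obtained from $H_k$ by weakening or deleting edges outside $H_{k-1}$, and let $x$ lie on its upper face. Then $t(x)\le Ct_k$. If no coupling is reduced by more than half, then $t(x)\asymp t_k$. The same statements hold for $K_k$, with $1/t_k$ in place of $t_k$. Also $t_{k+1}\asymp t_k$.
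\end{lemma}

\begin{proof}
We may assume $k\ge4$. By Lemma \ref{cyl}, all these quantities have the form \eqref{fk}. For $K_k$ we pass to the dual configuration. In every case the edges between $\Gamma_1$ and $\Gamma_{k-1}$ then follow a random-cluster measure, with a random boundary condition on boundedly many vertices. All these laws are therefore comparable.

Let $p$ be the probability that $\Gamma_1$ is joined to $\Gamma_{k-1}$. Let $p^*$ be the probability that $\Gamma_1^*$ is joined to $\Gamma_{k-2}^*$ in the dual configuration. Only boundedly many edges lie beyond these rows. By FKG and finite energy, the denominator of \eqref{fk} is $\asymp p^*$ and the numerator is at most $Cp$. The numerator is $\asymp p$ if the couplings are bounded below. For $K_k$, the roles of $p$ and $p^*$ are exchanged.
\end{proof}

\subsection{Two-Sided Estimates}

\begin{lemma}\label{inc}
For $k\ge1$,
\[
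A(H_k)-A(H_{k-1})\asymp t_k^2,\qquad A(K_k)-A(K_{k-1})\asymp t_k^{-2}.
\]
Hence $1+4A(H_k)\asymp u_k$ and $1+4A(K_k)\asymp v_k$.
\end{lemma}

\begin{proof}
Reduce the couplings on $\Gamma_k$ continuously to half their values. By Lemmas \ref{der} and \ref{stab}, $A$ decreases by at least $ct_k^2$. By Griffiths' inequality it remains at least $A(H_{k-1})$. This is the lower bound.

For the upper bound, choose an edge of the upper face that is not in $H_{k-1}$. Reduce the coupling on its orbit to zero, and discard any finite components. By the same lemmas, $A$ decreases by at most $Ct_k^2$. After boundedly many such steps we reach $H_{k-1}$. The proof for $K_k$ is the same.
\end{proof}

Let $R_k$ and $Q_k$ be the correlations of the marks in $H_k$ and $K_k$, and let $R_k^*$ and $Q_k^*$ be those in their duals. As $k\to\infty$, $Q_k$ increases to a nonincreasing sequence $Q$. The following estimate is modelled on the classical bounds for Krein strings \cite{kk}.

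\begin{proposition}\label{half}
We have $Q-Q_k\le C/u_k$ for all $k$, and $1+\Sigma_Q(N)\asymp\Phi_+(N^2)$ for all $N\ge1$.
\end{proposition}

\begin{proof}
In the dual of $H_k$, the plus spins act as a nonnegative field on a subgraph of $K_k$. Let $a$ be the magnetization of a dual mark. The Griffiths and GHS inequalities give $a^2\le R_k^*\le Q_k+a^2$. Letting $n\to\infty$ and using Lemma \ref{dual}, we find $a^2=1/(1+4A(H_k))$. The dual of $K_k$ is treated in the same way. With Lemma \ref{inc}, this gives
\begin{equation}\label{ghs}
Q\le R_k^*\le Q_k+\frac C{u_k},\qquad Q_k^*\le R_{k+1}+\frac C{v_k}.
\end{equation}
Multiply by $n$ and sum over $n\le N$. We obtain
\[
1+\Sigma_Q(N)\le C\Big(v_k+\frac{N^2}{u_k}\Big),\qquad
1+\Sigma_{Q_k^*}(N)\le C\Big(u_k+\frac{N^2}{v_k}\Big).
\]
The first inequality is the required upper bound.

The product $u_kv_k$ starts at $1$, tends to infinity, and grows by a bounded factor at each step. So we can choose $k$ with $u_kv_k\asymp N^2$. Lemma \ref{dual} and the second inequality then give
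\[
1+\Sigma_Q(N)\ge1+\Sigma_{Q_k}(N)\ge\frac{cN^2}{u_k}\ge c'\Big(v_k+\frac{N^2}{u_k}\Big)\ge c'\,\Phi_+(N^2).\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} The proof shows that, with plus spins above $\Gamma_k^*$, a mark of $H$ has squared magnetization $\asymp1/v_k$. So the half-plane is magnetized if and only if $\sum_{k\ge0}t_k^{-2}<\infty$. For layered models this is Peschel's criterion \cite{pe}.

\section{Magnetization on the Common Boundary of Two Strips}

Let $S,S'$ be strips whose marks are indexed by $\Z+\frac12$. Let $R,R'$ be the correlations of their marks and $r,r'$ the symbols. Put $B_{ij}=\sgn(j-i)R(j-i)$, and define $B'$ likewise. Set
\begin{equation}\label{D}
\Theta=\sum_{n\ge1}nR(n)R'(n),\qquad
D=\lim_{N\to\infty}\frac{\big|\sum_W(-1)^{|W\cap(0,\infty)|}\Pf B_W\Pf B'_W\big|}{\sum_W\Pf B_W\Pf B'_W},
\end{equation}
where $W$ runs over the even subsets of $(\Z+\frac12)\cap[-N,N]$. In Section 5, $D$ will be a magnetization and $W$ a set of domain walls.

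By Lemma \ref{mom}, $R'(n)=\sum_a\mu_a\lambda_a^n$ for $n\ge1$. The sum is finite, with $\mu_a>0$ and $0<\lambda_a<1$. Put
\[
E_a=\frac{1-\lambda_a}{1+\lambda_a},\qquad\nu_a=\mu_a(1-E_a^2),\qquad\text{so that}\qquad r'(y)=\sum_a\frac{\nu_a\,y}{E_a^2+y^2}.
\]

\begin{lemma}\label{det}
The limit $D$ exists and equals $|\det(I-L)|$, where
\[
L_{ab}=\frac2\pi\int_0^\infty\frac{E_a}{E_a^2+y^2}\,\frac{\nu_b\,y}{E_b^2+y^2}\,w(y)\,dy,\qquad w=\frac r{1+rr'} .
\]
\end{lemma}

\begin{proof}
Restrict all matrices to $[-N,N]$, and let $Z$ be the denominator in \eqref{D}. The minor summation formula for Pfaffians (see \cite{st}) gives $Z^2=\det(I-BB')$. The numerator is obtained by reversing the sign of $B'_{ij}$ whenever $ij<0$. This replaces $B'$ by $B'-O$, where
\[
O=\sum_a\mu_a\,(e_ad_a^{T}-d_ae_a^{T}),\qquad e_a(i)=\lambda_a^{|i|},\quad d_a(i)=\sgn(i)\lambda_a^{|i|}.
\]
So the square of the ratio in \eqref{D} is $\det(I+F_NO)$, where $F_N=(I-BB')^{-1}B$ is skew-symmetric.

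For $i<j$ we have $F_N(i,j)=\partial\log Z/\partial B'_{ij}$. Expanding the Pfaffians,
\[
|F_N(i,j)|\le\frac1Z\sum_W\av{\sigma_W\sigma_i\sigma_j}_S\av{\sigma_W}_{S'}\le1 .
\]
The last bound holds because the middle expression is a two-point function of $S$ and $S'$ with their marks in $[-N,N]$ identified.

Every subsequential entrywise limit $F$ of $F_N$ is thus bounded, and it solves $(I-BB')F=B$ on the whole line. The convolution $I-BB'$ has symbol $1+rr'\ge1$, so it is invertible on $\ell^\infty$ by Wiener's lemma. Hence $F_N$ converges entrywise to
\[
F(i,j)=\frac1\pi\int_0^\pi w\,\sin((j-i)\omega)\,d\omega .
\]

Since $O$ has fixed finite rank, $\det(I+F_NO)$ reduces to a determinant of fixed size. Its entries converge by dominated convergence. By parity, $e_a^TFe_b=d_a^TFd_b=0$. The limit is therefore the square of $\det\big(\delta_{ab}-\mu_b\,e_a^TFd_b\big)$. Finally,
\[
\sum_ie_a(i)\cos(i\omega)=\frac{\sqrt{1-E_a^2}}{\cos(\omega/2)}\,\frac{E_a}{E_a^2+y^2},\qquad
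\sum_jd_b(j)\sin(j\omega)=\frac{\sqrt{1-E_b^2}}{\cos(\omega/2)}\,\frac{y}{E_b^2+y^2},
\]
and $d\omega=2\cos^2(\omega/2)\,dy$. So the matrix $(\mu_b\,e_a^TFd_b)$ is conjugate to $L$ by a diagonal matrix.
\end{proof}

\begin{proposition}\label{glue}
For any two strips, $D>0$ and
\[
\log\frac1D\le2\Theta(1+4\Theta),\qquad \Theta\le\frac9{D^2}\log\frac1D .
\]
\end{proposition}

\begin{proof}
Let $\rho=\sup_y r(y)r'(y)$. The entries of $L$ are nonnegative, and
\begin{equation}\label{row}
\sum_bL_{ab}=\frac2\pi\int_0^\infty\frac{E_a}{E_a^2+y^2}\,\frac{rr'}{1+rr'}\,dy\le\frac\rho{1+\rho}.
\end{equation}
Moreover, $L$ is conjugate to the positive semidefinite matrix
\begin{equation}\label{psd}
\frac2\pi\int_0^\infty f(y)f(y)^T\,y\,w(y)\,dy,\qquad f_a(y)=\frac{\sqrt{E_a\nu_a}}{E_a^2+y^2}.
\end{equation}
So its eigenvalues lie in $[0,\rho/(1+\rho)]$, and
\[
\tr L\le\log(1/D)\le(1+\rho)\tr L .
\]

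Write $r(y)=\sum_b\tilde\nu_b\,y/(\tilde E_b^2+y^2)$. Summing the series that defines $\Theta$ gives
\[
4\Theta=\sum_{a,b}\frac{\nu_a\tilde\nu_b}{(E_a+\tilde E_b)^2}.
\]
We also have the elementary relations
\[
\frac{y^2}{(E^2+y^2)(\tilde E^2+y^2)}\le\frac1{(E+\tilde E)^2},\qquad
\int_0^\infty\frac{E\,y^2\,dy}{(E^2+y^2)^2(\tilde E^2+y^2)}=\frac\pi{4(E+\tilde E)^2}.
\]
The first gives $\rho\le4\Theta$. Since $r/(1+\rho)\le w\le r$, the second gives $2\Theta/(1+\rho)\le\tr L\le2\Theta$. This proves the first inequality of the proposition. It also shows that $\Theta\le\frac12(1+\rho)\log(1/D)$, so it remains to prove that $\rho\le16/D^2$.

By \eqref{psd}, $D$ can only increase if $S$ is replaced by a strip whose symbol is pointwise smaller. The definition \eqref{D} is symmetric, so the same holds for $S'$. By \eqref{sym}, $r(y)/y$ is nonincreasing, while $yr(y)$ is nondecreasing and at most $1$. In particular $rr'\le4$ for $y\ge\frac12$.

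Fix $E<\frac12$. The same properties give
\[
r(y)\ge\frac{r(E)}2\,\frac{Ey}{E^2+y^2}\qquad\text{for all }y>0 .
\]
The right side is the symbol of the sequence $\kappa\lambda^n$, with $\lambda=(1-E)/(1+E)$ and $\kappa=Er(E)/(2-2E^2)<1$. This sequence is realized by a strip, namely an Ising chain with a pendant mark at each site.

Replace both $S$ and $S'$ by such chains. Then $L$ is a number, given by \eqref{row}. Substituting $y=E\tan\theta$, we find
\[
D\le\frac2\pi\int_0^{\pi/2}\frac{d\theta}{1+\frac1{16}r(E)r'(E)\sin^22\theta}=\Big(1+\frac{r(E)r'(E)}{16}\Big)^{-1/2}.
\]
Hence $\rho\le16/D^2$.
\end{proof}

\section{Critical Temperature and Cylinder Ratios}

\begin{lemma}\label{hardy}
Let $f_1,f_2$ be positive, nondecreasing, concave functions on $[1,\infty)$ with bounded derivatives. The convergence of $\int_1^\infty f_1'f_2'\,ds$ is unaffected if $f_1$ is replaced by another such function $g\asymp f_1$.
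\end{lemma}

\begin{proof}
The function $f_2'$ is a superposition, of finite total mass, of indicators of intervals $[1,s)$ with $s\le\infty$. Integrate the inequality $g(s)-g(1)\le C(f_1(s)-f_1(1))+Cf_1(1)$ over this superposition. Then exchange $f_1$ and $g$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(ii)}]
We compare $G$ with two other models. For the first, cut $G$ along $\Gamma_0$, give each copy of an edge of $\Gamma_0$ half of its coupling, and rejoin the two halves at the marks only. For the second, first contract all edges of $\Gamma_0$ but one per period, and then do the same. By Griffiths' inequality, the magnetization of $G$ at $o_0$ lies between those of the two models.

It therefore suffices to prove (ii) for two half-planes of the kind considered in Section 3, joined at their marks. We distinguish them by the signs $\pm$.

Let $m_k$ be the magnetization at $o_0$ when the spins beyond the $k$th dual row of each half are fixed to $+1$. Then $m_k\downarrow m$. Fix also the marks $o_n$ with $|n|\ge N$ to $+1$. By \eqref{kw} and the Pfaffian formula, a configuration of the marks with sign changes at $W$ has weight $\Pf B_W\Pf B'_W$, where $B$ and $B'$ belong to the strips $K_k^+$ and $K_k^-$. The spin at $o_0$ is $(-1)^{|W\cap(0,\infty)|}$. Letting $N\to\infty$, we see that $m_k$ is the quantity $D$ for these two strips. Proposition \ref{glue} and monotone convergence now give
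\begin{equation}\label{key}
m>0\quad\Longleftrightarrow\quad\Theta_\infty:=\sum_{n\ge1}n\,Q_+(n)\,Q_-(n)<\infty .
\end{equation}

Let $\Psi_\pm$ be the continuous function with $\Psi_\pm(0)=1$ and slope $Q_\pm(n)$ on $((n-1)^2,n^2)$. It is concave, and $\int_0^\infty\Psi_+'\Psi_-'\,ds\asymp\Theta_\infty$. By Proposition \ref{half} and concavity, $\Psi_\pm\asymp\Phi_\pm$ on $[1,\infty)$. Two applications of Lemma \ref{hardy} finish the proof.
\end{proof}

Both auxiliary models obey the same integral test. Hence \eqref{key} also holds for $G$ itself, with $Q_\pm$ taken from either of them.

\begin{proof}[\textbf{Proof of Theorem \ref{main}(i)}]
Let $\beta_*$ be the right side of the formula. By Lemma \ref{mono}, $0<\beta_*<\infty$. The same lemma shows that the minimum attached to $(j,k)$ is at least $\beta$ exactly when, at $\beta$,
\begin{equation}\label{block}
t_{-j}\,t_i\le1\quad(0\le i\le k)\qquad\text{and}\qquad t_{-i}\,t_k\le1\quad(0\le i\le j).
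\end{equation}
Conditions of this kind also appear in Fisher's decimation scheme for random chains \cite{fi}.

Let $\beta'<\beta<\beta_*$. Then \eqref{block} holds at $\beta$ for pairs with $\min(j,k)$ arbitrarily large. At $\beta'$, each $t_i$ is smaller by a factor of at least $e^{c|i|}$. So, at $\beta'$, these pairs satisfy
\[
u_k^+\le Ce^{-cj}v_j^-,\qquad u_j^-\le Ce^{-ck}v_k^+ .
\]
By symmetry, assume that $s:=u_k^+v_k^+\le u_j^-v_j^-$. For every $l$ we have $\Phi_\pm(s)\ge\min(v_l^\pm,s/u_l^\pm)$. Therefore
\[
\frac{\Phi_+(s)\Phi_-(s)}{s}\ge\frac{v_k^+}{u_j^-}\ge ce^{ck},
\]
and $\Phi_+\Phi_-/s$ is unbounded on $[1,\infty)$.

On the other hand, $Q_\pm$ are nonincreasing, so Chebyshev's sum inequality gives $\Sigma_{Q_+}(N)\Sigma_{Q_-}(N)\le N^2\Theta_\infty$. If $\Theta_\infty$ were finite, Proposition \ref{half} would make $\Phi_+\Phi_-/s$ bounded. Thus $m=0$ at $\beta'$.

Now let $\beta_*<\beta<\beta'$. There is $n_0\ge1$ such that \eqref{block} fails at $\beta$ whenever $j,k\ge n_0$. For each such pair, $t_k^2u_j^->1$ or $t_{-j}^2u_k^+>1$. Hence, at $\beta'$,
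\begin{equation}\label{alt}
\frac{t_k^{-2}}{u_j^-}\le e^{-ck}\qquad\text{or}\qquad\frac{t_{-j}^{-2}}{u_k^+}\le e^{-cj}.
\end{equation}
Working at $\beta'$, and with $Q^\pm_{-1}=0$, write
\[
\Theta_\infty=\sum_{j,k\ge0}\theta_{jk},\qquad
\theta_{jk}=\sum_{n\ge1}n\,(Q_k^+-Q_{k-1}^+)(n)\,(Q_j^--Q_{j-1}^-)(n)\ge0 .
\]
The terms with $k<n_0$ or $j<n_0$ contribute at most $A(K_{n_0}^+)+A(K_{n_0}^-)$. For $k,l\ge n_0$, Lemma \ref{inc} and Proposition \ref{half} give
\[
\sum_{j\ge l}\theta_{jk}\le C\,t_k^{-2}/u_l^- .
\]
For each $k$, apply this with the least $l\ge n_0$ that satisfies the first alternative of \eqref{alt}, if there is one. The pairs satisfying that alternative then contribute at most $C\sum_ke^{-ck}$. The second alternative is symmetric. So $\Theta_\infty<\infty$, and $m>0$ at $\beta'$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
By Lemma \ref{mono} and its proof, $\gamma_\pm$ are continuous, strictly increasing, and take both signs. If $\gamma_+>0$, then $\Phi_+$ is bounded and the integral in (ii) converges. The same holds if $\gamma_->0$. If both are negative, then $u_k^\pm$ are bounded, so $\Phi_\pm'\ge c$ and the integral diverges.

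In the random case, choose the $x_k$ and the dual rows to be translates of each other. The logarithm of $\av{\sigma_{x_j}\sigma_{x_k}}$, computed on the cylinder from $\Gamma_j$ to $\Gamma_k$, is superadditive by Griffiths' inequalities. So is its analogue for the dual model. By the proof of Lemma \ref{stab}, $\log t_k$ is their difference up to a bounded error. Kingman's theorem gives the same deterministic limit in both directions for rational $\beta$. Lemma \ref{mono} extends this to all $\beta$.
\end{proof}

On $\Z^2$ with period one, let $J_k^{\rm hor}$ be the coupling along row $k$. Let $J_k^{\rm ver}$ join row $k$ to its neighbour nearer to row $0$. Then
\[
t_{\pm k}=\prod_{i=0}^ke^{2\beta J^{\rm hor}_{\pm i}}\prod_{i=1}^k\tanh\beta J^{\rm ver}_{\pm i}.
\]

\begin{example}[Magnetization at $T_c$]
Suppose that $t_{\pm k}\asymp k^{a_\pm}$ at some $\beta$, with $|a_\pm|<\frac12$. By Lemma \ref{mono} and Theorem \ref{main}(ii), this $\beta$ is critical. Here $\Phi_\pm(s)\asymp s^{1/2-a_\pm}$, so the plane is magnetized at $T_c$ if and only if $a_++a_->0$. Neither half-plane is magnetized. Layered models of this kind are the extended defects reviewed in \cite{ipt}.

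If instead $t_{\pm k}\asymp(\log k)^a$, then $\Phi_\pm(s)\asymp\sqrt s\,(\log s)^{-2a}$ for large $s$. The plane is then magnetized if and only if $a>\frac14$.
\end{example}

\begin{example}[A plane that orders before its halves]\label{lac}
Fix $J>J'>0$. Let $J_k^{\rm hor}=J_k^{\rm ver}$ equal $J$ when $4^n\le|k|<2\cdot4^n$ for some $n\ge0$, and $J'$ otherwise. Put $g=2\beta J+\log\tanh\beta J$, and define $g'$ likewise. Up to bounded errors,
\[
\log t_{4^n}=4^n\,\frac{g+2g'}3,\qquad \log t_{4^n/2}=4^n\,\frac{2g+g'}6 .
\]
Since $t_{-k}=t_k$, it is enough to test \eqref{block} with $j=k$. Near the root of $4g+5g'=0$, the local minima of $t_k\max_{0\le i\le k}t_i$ occur at $k=4^n$ for large $n$, and the maximum is then attained at $i=4^n/2$. Thus $\beta_c$ is that root:
\[
\big(e^{2\beta_cJ}\tanh\beta_cJ\big)^4\,\big(e^{2\beta_cJ'}\tanh\beta_cJ'\big)^5=1 .
\]
By the remark in Section 3, the critical point of each half-plane is the strictly larger root of $g+2g'=0$.
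\end{example}

\begin{example}[No period]\label{none}
Lemma \ref{cyl} suggests a definition for arbitrary couplings on $\Z^2$: let $t_k=\sum_i\av{\sigma_{(i,0)}\sigma_{(0,k)}}$, computed in the strip between rows $0$ and $k$. With this definition Theorem \ref{main}(ii) fails.

Take $\beta=1$, with $J=2$ inside the wedge $\{(i,k):i\ge|k|\}$ and $J=\epsilon$ elsewhere. Peierls' argument in the wedge gives $m>0$. However, an open path from $(0,k)$ to $(i,0)$ must begin with $|k|$ weak edges, and it must cross $|i|$ columns. Its probability is therefore at most
\[
\min\big\{(8\epsilon)^{|k|},\ \exp(-|i|e^{-4|k|-4})\big\}.
\]
Bounding the minimum by the geometric mean gives $t_k\le C(8\epsilon)^{|k|/2}e^{4|k|}$. For small $\epsilon$ this decays exponentially, and the integral in (ii) diverges.
\end{example}

\end{document}
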